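\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\PX}{\mathcal{P}(\X)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hnm}{\operatorname{H}(\nu\mid\mu)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lt}{\mathbb{L}_{\tau_\alpha}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmu}{\widetilde{\mu}}

\title{Integral criteria for arbitrary convex transportation-cost inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gozlan characterized norm-entropy and transportation-cost inequalities by exponential integrability, under two assumptions on the convex function $\alpha$ that enters them. We give criteria valid for every $\alpha$. The best constant in a norm-entropy inequality is within a factor $3/2$ of an explicit Orlicz norm. For an arbitrary continuous cost, the best constant in a transportation-cost inequality is determined, up to absolute factors, by two integral conditions and a variance inequality. In particular, on any Polish metric space, Talagrand's inequality $\T_2$ holds if and only if the Poincar\'e inequality holds and $\int e^{d(x,B)^2/C}d\mu\le 1/\mu(B)$ for some $C$ and all $B$ with $\mu(B)\ge1/2$. We also characterize $\T_p$ for $1<p<2$.
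\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\X,d)$ is a complete separable metric space, $\PX$ is the set of its Borel probability measures, and $\mu\in\PX$ is fixed. All sets and functions are Borel.

\subsection{Norm-entropy and transportation-cost inequalities}
Let $\C$ be the class of convex lower semicontinuous functions $\alpha:[0,\infty)\to[0,\infty]$ with $\alpha(0)=0$, and put $\alpha(\infty)=\sup\alpha$. Given $\alpha\in\C$, we ask when there is $a>0$ such that $\mu$ satisfies the \emph{norm-entropy inequality}
\begin{equation}\label{NE}
\forall\nu\in\PX,\qquad \alpha\big(\|\nu-\mu\|^*_\Phi/a\big)\le\Hnm,
\end{equation}
or the \emph{convex transportation-cost inequality} (T.C.I)
\begin{equation}\label{TCI}
\forall\nu\in\PX,\qquad \alpha\big(\Tc_c(\nu,\mu)/a\big)\le\Hnm .
\end{equation}
The notation is as follows.
\begin{itemize}
\item $\Hnm=\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $\Hnm=\infty$ otherwise.
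\item $\Phi=-\Phi$ is a nonempty class of bounded functions, and $\|\nu-\mu\|^*_\Phi=\sup_{\varphi\in\Phi}\int\varphi\,d(\nu-\mu)$.
\item A \emph{cost} is a continuous function $c:\X^2\to[0,\infty)$ with $c(x,x)=0$. It need not be symmetric. $\Tc_c(\nu,\mu)$ is the infimum of $\int c\,d\pi$ over couplings $\pi$ with first marginal $\nu$ and second marginal $\mu$.
\end{itemize}
Since the work of Marton \cite{Mar} and Talagrand \cite{Tal}, these inequalities have been a standard route to concentration of measure. The main examples are
\[
\T_p:\qquad \Tc_{d^p}(\nu,\mu)^{2/p}\le C\,\Hnm\quad\text{for all }\nu\qquad(1\le p\le2).
\]

\subsection{The known integral criterion}
Let $\beta(s)=\sup_{t\ge0}\{st-\alpha(t)\}$, $s\ge0$, be the monotone conjugate of $\alpha$, and let $S=\{s>0:\beta(s)<\infty\}$. For a convex function $\Psi\ge0$ with $\Psi(0)=0$, write $\|f\|_\Psi=\inf\{\lambda>0:\int\Psi(|f|/\lambda)\,d\mu\le1\}$. Put $\tau_\alpha=e^\alpha-1$, and let $\Lt$ be the space of functions with $\|f\|_{\tau_\alpha}<\infty$. Gozlan \cite{G06} works under two assumptions:
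\[
(A_1)\quad \{\beta<\infty\}=[0,s_1)\text{ for some }s_1>0,
\qquad\qquad
(A_2)\quad \liminf_{s\to0}\beta(s)/s^2>0 .
\]
His main theorem says that \eqref{NE} then holds for some $a$ if and only if $M_\tau=\sup_{\Phi}\|\varphi-\mu(\varphi)\|_{\tau_\alpha}$ is finite. The best $a$ lies between $M_\tau/3$ and $\sqrt2\,m_\alpha M_\tau$, where $m_\alpha\ge e$ depends on $\alpha$. He deduces that, for $c=q(d)$ with $q$ convex, increasing and doubling, \eqref{TCI} is equivalent to $c(x_0,\cdot)\in\Lt$.

This has two limitations. The ratio of the two bounds on $a$ is larger than $11$ and is not bounded in $\alpha$. More seriously, $(A_2)$ excludes $\T_p$ for every $p>1$. We remove both limitations.

\subsection{Necessary and sufficient conditions for norm-entropy inequalities}
Let $\rho(t)=e^t-1-t$. In place of $\tau_\alpha$ we use the convex function
\[
\Psi_\alpha(t)=\sup_{s\in S}\frac{\rho(st)}{e^{\beta(s)}-1},\qquad t\ge0,
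\]
with the conventions $\sup\emptyset=0$, $0/0=0$, and $y/0=\infty$ for $y>0$.

\begin{thm}\label{thmNE}
Let $\alpha\in\C$ be arbitrary. Let $a_*\in[0,\infty]$ be the infimum of the constants $a$ for which \eqref{NE} holds, and let $M=\sup_{\varphi\in\Phi}\|\varphi-\mu(\varphi)\|_{\Psi_\alpha}$. Then
\[
\tfrac23\,M\le a_*\le M .
\]
\end{thm}

Under $(A_2)$ the norms $\|\cdot\|_{\Psi_\alpha}$ and $\|\cdot\|_{\tau_\alpha}$ are equivalent (Lemma \ref{compare}), so Gozlan's equivalence follows, without $(A_1)$. The bound $a_*\le M$ is optimal for each nonzero $\alpha$ satisfying $(A_2)$, and no estimate uniform in $\alpha$ is possible with $\tau_\alpha$ (Remark \ref{sharp}).

\subsection{Necessary and sufficient conditions for T.C.Is}
If $(A_2)$ fails, then $\Psi_\alpha=\infty$ on $(0,\infty)$, and \eqref{NE} holds only when every $\varphi\in\Phi$ is a.e.\ constant. T.C.Is, on the other hand, remain nontrivial in this range. For a cost $c$, set
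\[
c(x,B)=\inf_{y\in B}c(x,y),\qquad c(B,y)=\inf_{x\in B}c(x,y),\qquad P_cu(y)=\sup_{x}\{u(x)-c(x,y)\}.
\]
These functions are semicontinuous, hence Borel. We consider three conditions on a pair $(c,D)$, where $0\le D<\infty$:
\begin{align}
\int e^{c(x,B)}\,d\mu(x)&\le \frac{e^D}{\mu(B)}&&\text{whenever }\mu(B)\ge\tfrac12,\tag{I}\label{I}\\
\int c(B,y)\,d\mu(y)&\le D+\log\frac1{\mu(B)}&&\text{whenever }\mu(B)>0,\tag{J}\label{J}\\
\Var_\mu(u)&\le3\Big(\int(P_cu-u)\,d\mu+D\Big)&&\text{for all }u:\X\to[0,1].\tag{V}\label{V}
\end{align}
Each of them is preserved when $c$ decreases or $D$ increases. Our main result is the following.

\begin{thm}\label{thmTCI}
Let $c$ be any cost and let $\alpha\in\C$ be arbitrary. The following statements are equivalent.
\begin{enumerate}
\item The T.C.I \eqref{TCI} holds for some $a>0$.
\item There is $b>0$ such that, for every $s\in S$, the pair $(sc/b,\beta(s))$ satisfies \eqref{I}, \eqref{J} and \eqref{V}.
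\end{enumerate}
If (1) holds, one can take $b=6a$. If (2) holds, one can take $a=630\,b$.
\end{thm}

We have not tried to optimize the constants. The next corollary shows how the criterion reduces to that of \cite{G06} as $\beta$ becomes less flat at the origin.

\begin{cor}\label{corD2}
Let $c=q(d)$, where $q$ is convex and increasing, $q(0)=0$ and $q(2t)\le Kq(t)$. Let $x_0\in\X$ and $\alpha\not\equiv0$.
\begin{enumerate}
\item Condition \eqref{J} can be omitted from Theorem \ref{thmTCI}, with $a=945Kb$.
\item If $\liminf_{s\to0}\beta(s)/s^N>0$ for some integer $N\ge2$, then \eqref{I} can moreover be replaced by $c(x_0,\cdot)\in\Lt$.
\item If this holds with $N=2$, then \eqref{V} can be omitted as well.
\end{enumerate}
\end{cor}

\subsection{Applications}
For the classical costs, \eqref{V} becomes a Poincar\'e inequality. Put $|\nabla f|(y)=\limsup_{x\to y}|f(x)-f(y)|/d(x,y)$, with value $0$ at isolated points. Let $C_T$, $C_P$, $C_I\in[0,\infty]$ be the infima of the constants $C>0$ in, respectively, $\T_2$,
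\begin{align*}
\Var_\mu(f)&\le C\int|\nabla f|^2\,d\mu&&\text{for all bounded Lipschitz }f,\\
\int e^{d(x,B)^2/C}\,d\mu(x)&\le\frac1{\mu(B)}&&\text{whenever }\mu(B)\ge\tfrac12 .
\end{align*}

\begin{thm}\label{thmT2}
For every $(\X,d,\mu)$,
\[
\max(2C_P,\;C_I/6)\le C_T\le5040\max(C_P,C_I).
\]
More generally, let $q:[0,\infty)\to[0,\infty)$ be convex with $q(t)=t^2$ on $[0,1]$. The inequality $\Tc_{q(d/a)}(\cdot,\mu)\le\operatorname{H}(\cdot\mid\mu)$ holds for some $a>0$ if and only if $C_P<\infty$ and $(q(d/b),0)$ satisfies \eqref{I} for some $b>0$.
\end{thm}

By Jensen's inequality, $C_I<\infty$ means that for some $\delta>0$
\[
\sup_{1/2\le\mu(B)<1}\ \frac1{\mu(B^c)}\int_{B^c}e^{\delta d(x,B)^2}\,d\mu(x)<\infty .
\]
Thus $\T_2$ is the Poincar\'e inequality together with a conditional form of Gaussian integrability. For $p<2$ the unconditional form is enough.

\begin{thm}\label{thmTp}
Let $1<p<2$ and $p'=p/(p-1)$. Then $\mu$ satisfies $\T_p$ if and only if $\int e^{\delta d(x_0,x)^2}d\mu(x)<\infty$ for some $\delta>0$ and $x_0\in\X$, and there is $C>0$ such that
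\begin{equation}\label{Pp}
\Var_\mu(f)\le C\Big(\int|\nabla f|^{p'}d\mu\Big)^{2/p'}\qquad\text{for all bounded Lipschitz }f.
\end{equation}
\end{thm}

The criteria also give two stability properties.

\begin{cor}\label{corStab}
Let $\tmu\in\PX$.
\begin{enumerate}
\item Suppose that $1/k\le d\tmu/d\mu\le k$ for an integer $k$. If $\mu$ satisfies \eqref{TCI}, for any cost and any $\alpha\in\C$, then so does $\tmu$, with constant $3780k^7a$.
\item Suppose that some coupling of $\mu$ and $\tmu$ is carried by $\{d\le R\}$. Then
\[
C_T(\tmu)\le5040\max\big(C_P(\tmu),\,36\,C_T(\mu),\,20R^2\big).
\]
\end{enumerate}
\end{cor}

\subsection{About the literature}
The criterion of \cite{G06} extends those of Djellout, Guillin and Wu \cite{DGW} and of Bolley and Villani \cite{BV}. It rests on the duality of \cite{BG,GL} and on a Laplace transform estimate of Kozachenko and Ostrovskii \cite{KO}. Comparing Laplace transforms and Orlicz norms through moments is classical; what is new in Theorem \ref{thmNE} is the function $\Psi_\alpha$ and the resulting uniformity. For $\alpha(t)=t^2$, the sharp constants relative to $\tau_\alpha$ were found by Leskel\"a and Zhukov \cite{LZ}. For the cost $d$, Milman \cite{Mil} gave a dimension-free characterization in terms of concentration.

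Several characterizations of $\T_2$ are known. It is equivalent to Gaussian concentration of all the products $\mu^{\otimes n}$ \cite{G09}, and to restricted or inf-convolution logarithmic Sobolev inequalities \cite{GRS11,GRS13}. The last two papers prove stability under bounded perturbations for linear $\alpha$ and doubling costs $q(d)$. On manifolds, Cattiaux and Guillin \cite{CG} showed that $\T_2$ is equivalent to the Poincar\'e inequality, Gaussian integrability, and a further transport inequality between $\nu$ and a truncation of $\nu$. We borrow from them the separation of large and small entropies.

Two results are closer to Theorem \ref{thmT2}. On the real line, Gozlan \cite{G07,G12} characterized the same inequalities by the Poincar\'e inequality and conditional integrability on half-lines. Condition \eqref{I} is the metric-space form of his condition. His proof uses that one coupling is optimal for all convex costs, which is special to dimension one. He also showed that the Poincar\'e inequality and Gaussian concentration do not imply $\T_2$, so Theorem \ref{thmTp} fails at $p=2$. In $\mathbb{R}^n$, Lata{\l}a and Wojtaszczyk \cite[Section 2.2]{LW} derived Maurey's property $(\tau)$ from an enlargement inequality for sets together with Cheeger's inequality. Cheeger's inequality is not necessary for $\T_2$ \cite[Section 4.1]{G12}, so this is not a characterization.

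That $\T_2$ implies $C_P<\infty$ is due to Otto and Villani \cite{OV}, and bounds of the form \eqref{I} with $D=0$ are a familiar consequence of property $(\tau)$ \cite{Mau}. The new part of Theorem \ref{thmT2} is the converse. Its proof slices test functions, as in the truncation method for Sobolev inequalities \cite{BCLS}. Apart from the dual formulation, we know of no earlier characterization of $\T_p$ for $1<p<2$, or of \eqref{TCI} for general $c$ and $\alpha$.

\section{Necessary and sufficient conditions for norm-entropy inequalities}

We use two standard facts. Since $\alpha(t)=\sup_{s\ge0}\{st-\beta(s)\}$, for $T,H\in[0,\infty]$ we have
\begin{equation}\label{lin}
\alpha(T/a)\le H\iff sT/a\le H+\beta(s)\quad\text{for all }s\in S.
\end{equation}
For bounded $g$ we have
\begin{equation}\label{gibbs}
\log\int e^g\,d\mu=\sup_{\nu}\Big\{\int g\,d\nu-\Hnm\Big\}.
\end{equation}
Together they give the duality of \cite{BG,GL}: \eqref{NE} holds if and only if
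\begin{equation}\label{dual}
\int\rho(sf/a)\,d\mu\le e^{\beta(s)}-1\qquad\text{for all }s\in S\text{ and }f=\varphi-\mu(\varphi),\ \varphi\in\Phi .
\end{equation}
Note also that $S\neq\emptyset$ if $\alpha\not\equiv0$, and that $\alpha$ is finite near $0$ if $\beta\not\equiv0$.

\begin{proof}[Proof of Theorem \ref{thmNE}]
Let $a>M$ and $f=\varphi-\mu(\varphi)$, so that $\int\Psi_\alpha(|f|/a)\,d\mu\le1$. If $\beta$ vanishes at a point of $S$, this forces $f=0$ a.e. Otherwise $\rho(sf/a)\le\rho(s|f|/a)\le(e^{\beta(s)}-1)\Psi_\alpha(|f|/a)$. In both cases \eqref{dual} holds. Hence $a_*\le M$.

For the converse we need the inequalities
\begin{equation}\label{cosh}
t^n/n!\le\gamma_n(\cosh t-1)\quad(t\ge0),\qquad\text{where }\gamma_2=1\text{ and }\gamma_n=3/5\text{ for }n\ge3.
\end{equation}
The case $n=2$ is clear. For odd $n\ge3$, by the arithmetic-geometric mean inequality, the terms of degrees $n\pm1$ of $\cosh t$ add up to at least $2\sqrt{n/(n+1)}\,t^n/n!\ge\sqrt3\,t^n/n!$. For even $n\ge4$, the terms of degrees $n\pm2$ add up to at least $2\sqrt{\frac{n(n-1)}{(n+1)(n+2)}}\,t^n/n!\ge t^n/n!$, and the term of degree $n$ is also present. This proves \eqref{cosh}.

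Assume \eqref{NE}, and let $f=(\varphi-\mu(\varphi))/a$. We may suppose that $f$ is not a.e.\ zero, so the moments $m_n=\int|f|^nd\mu$ are positive. Averaging \eqref{dual} over $\pm\varphi$ gives $\int(\cosh(sf)-1)\,d\mu\le e^{\beta(s)}-1$. By \eqref{cosh},
\[
\frac{s^n}{n!\,(e^{\beta(s)}-1)}\le\frac{\gamma_n}{m_n}\qquad(s\in S,\ n\ge2).
\]
The right side does not depend on $s$, so $\Psi_\alpha(t)\le\sum_{n\ge2}\gamma_nt^n/m_n$. Therefore
\[
\int\Psi_\alpha\big(\tfrac23|f|\big)\,d\mu\le\sum_{n\ge2}\gamma_n\Big(\frac23\Big)^n=\frac49+\frac8{15}<1,
\]
and $M\le3a/2$.
\end{proof}

The next lemma compares $\Psi_\alpha$ with $\tau_\alpha$. Let $\rho_N(t)=\sum_{n\ge N}t^n/n!$, so that $\rho_2=\rho$.

\begin{lem}\label{compare}
We always have $e^\alpha\le2+2\Psi_\alpha$. If $\alpha\not\equiv0$ and $\liminf_{s\to0}\beta(s)/s^N>0$, there is a constant $C$ such that
\begin{equation}\label{rhoN}
\rho_N(st)\le C\,(e^{\beta(s)}-1)\,e^{\alpha(t)}\qquad(s\in S,\ t\ge0).
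\end{equation}
In particular, under $(A_2)$ the norms $\|\cdot\|_{\Psi_\alpha}$ and $\|\cdot\|_{\tau_\alpha}$ are equivalent.
\end{lem}

\begin{proof}
Since $\rho(y)\ge e^y/2-1$, we have $\Psi_\alpha(t)\ge e^{-\beta(s)}\rho(st)\ge\frac12e^{st-\beta(s)}-1$ for $s\in S\cup\{0\}$. Taking the supremum gives the first claim.

Choose $s_0\in S$ and $\kappa>0$ with $\beta(s)\ge\kappa s^N$ on $[0,s_0]$. For $s\ge s_0$, use $\rho_N(st)\le e^{st}\le e^{\alpha(t)}e^{\beta(s)}$ and $e^{\beta(s)}\le(e^{\beta(s)}-1)/(1-e^{-\beta(s_0)})$. For $s\le s_0$, use
\[
\rho_N(st)\le(s/s_0)^Ne^{s_0t}\le\frac{\beta(s)}{\kappa s_0^N}\,e^{\beta(s_0)}e^{\alpha(t)} .
\]
This proves \eqref{rhoN}. For $N=2$ it reads $\Psi_\alpha\le Ce^\alpha$. By convexity, $\|f\|_{\tau_\alpha}\le3\|f\|_{\Psi_\alpha}$ and $\|f\|_{\Psi_\alpha}\le\max(1,2C)\|f\|_{\tau_\alpha}$. If $\alpha\equiv0$, both norms vanish.
\end{proof}

\begin{rem}\label{sharp}
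(i) Let $\alpha\not\equiv0$ satisfy $(A_2)$, and take $\Phi=\{\pm\one_B\}$ with $\mu(B)=\delta$. If \eqref{dual} holds, then $\delta\,\Psi_\alpha((1-\delta)/a)\le1$. By convexity this gives $M\le(1+\Psi_\alpha(\delta/a))\,a$. Since $\Psi_\alpha(t)\ge\kappa t^2$ for some $\kappa>0$, it also gives $\delta/a=O(\sqrt\delta)$. As $\Psi_\alpha$ is convex and finite near $0$, we get $M/a_*\to1$ when $\delta\to0$. So the bound $a_*\le M$ is optimal for this $\alpha$.

(ii) Let $\beta(s)=\ep s^2/(1-s)$ on $[0,1)$ and $\beta=\infty$ elsewhere. Both $(A_1)$ and $(A_2)$ hold, and $\alpha(t)\le t$. If $\Phi=\{\pm\varphi\}$ with $\varphi$ a symmetric sign, then $M_\tau\le1/\log2$. On the other hand, letting $s\to0$ in \eqref{dual} gives $a_*\ge(2\ep)^{-1/2}$. So $a_*/M_\tau$ is not bounded in $\alpha$.
\end{rem}

\section{Necessary and sufficient conditions for transportation-cost inequalities}

Call a pair $(u,w)$ of bounded functions \emph{admissible} if $u(x)-w(y)\le c(x,y)$ for all $x,y$. In that case $u\le P_cu\le w$. If $\theta$ is nondecreasing and $1$-Lipschitz, then $(\theta\circ u,\theta\circ w)$ is again admissible. Kantorovich duality \cite[Theorem 1.3]{Vil} states that
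\begin{equation}\label{kanto}
\Tc_c(\nu,\mu)=\sup\Big\{\int u\,d\nu-\int w\,d\mu:\ (u,w)\text{ admissible}\Big\}.
\end{equation}
In view of \eqref{lin}, it is enough to study the inequality $\Tc_c\le\operatorname{H}+D$ for a fixed $D$. We begin with the necessity of the three conditions.

\begin{prop}\label{nec}
Suppose that $\Tc_c(\nu,\mu)\le\Hnm+D$ for all $\nu$. Then $(c,D)$ satisfies \eqref{J} and \eqref{V}. Moreover, if $0<\ep<\eta\le1/2$ and $\mu(B)\ge\eta$, then
\begin{equation}\label{tail}
\int\big(e^{\ep c(x,B)}-1\big)\,d\mu(x)\le\frac{2\ep}{\eta-\ep}\big(\mu(B^c)+e^D-1\big).
\end{equation}
In particular, $(c/6,D)$ satisfies \eqref{I}.
\end{prop}

\begin{proof}
Taking $\nu=\mu(\cdot\mid B)$ gives \eqref{J}. By \eqref{gibbs} and \eqref{kanto}, every admissible pair satisfies
\begin{equation}\label{BGdual}
\log\int e^u\,d\mu\le\int w\,d\mu+D .
\end{equation}
Let $0\le u\le1$ and $\sigma^2=\Var_\mu(u)\le1/4$. Since $\rho(t)\ge t^2/e$ on $[-1,1]$,
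\[
\log\int e^{u-\mu(u)}d\mu\ge\log\Big(1+\frac{\sigma^2}e\Big)\ge\frac{\sigma^2}{e+\sigma^2}\ge\frac{\sigma^2}3 .
\]
Thus \eqref{BGdual} with $w=P_cu$ gives \eqref{V}.

Let $r=\mu(B^c)\le1-\eta$ and $h(t)=\mu(c(\cdot,B)>t)\le r$. The pair $u=t\one_{\{c(\cdot,B)>t\}}$, $w=t\one_{B^c}$ is admissible. By \eqref{BGdual} and the convexity of $r\mapsto e^{tr}$,
\[
(e^t-1)h(t)\le e^{tr+D}-1\le e^{(1-\eta)t}(e^D-1)+2r\big(e^{(1-\eta)t}-1\big).
\]
For $t\ge1$ this yields $h(t)\le2e^{-\eta t}(r+e^D-1)$. The same bound holds for $t\le1$, because then $2e^{-\eta t}\ge1$. Integrating against $\ep e^{\ep t}dt$ gives \eqref{tail}. For $\eta=1/2$ and $\ep=1/6$ we obtain $\int e^{c(x,B)/6}d\mu\le r+e^D\le e^D/(1-r)$.
\end{proof}

The converse is the main step of the paper. We allow a general constant in \eqref{V}, which is needed for Corollary \ref{corStab}.

\begin{prop}\label{suf}
Suppose that $(c,D)$ satisfies \eqref{I}, \eqref{J}, and \eqref{V} with $3$ replaced by an integer $A\ge3$. Then
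\[
\forall\nu\in\PX,\qquad\Tc_c(\nu,\mu)\le70A^2\big(\Hnm+D\big).
\]
\end{prop}

\begin{proof}
Fix $\nu$ with $H=\Hnm<\infty$, and write $\Sigma(u,w)=\int u\,d\nu-\int w\,d\mu$. By \eqref{kanto}, we must bound $\Sigma$ on admissible pairs. We use two elementary inequalities for bounded $g$. By \eqref{gibbs} and $\log y\le y-1$,
\begin{equation}\label{ent}
\int g\,d(\nu-\mu)\le\frac H\ep+\frac1\ep\int\rho(\ep g)\,d\mu\qquad(\ep>0).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\mu(g=0)\int g^2\,d\mu\le\Var_\mu(g).
\end{equation}

\smallskip\noindent\emph{Step 1: large entropy.}
If $B=\{u>t\}$ has positive measure, then $w\ge t-c(B,\cdot)$, and \eqref{J} gives $\mu(w)\ge t-D+\log\mu(B)$. So $Z=u-\mu(w)-D$ satisfies $\mu(Z>t)\le e^{-t}$ for all $t$, whence $\int e^{Z/2}d\mu\le2$. By \eqref{gibbs},
\[
\Sigma(u,w)=\int Z\,d\nu+D\le2H+D+\log4 .
\]
If $H+D\ge1/8$, this is at most $14(H+D)$, and we are done. From now on assume $H+D<1/8$. By Pinsker's inequality, $|\nu(B)-\mu(B)|\le\sqrt{H/2}\le1/4$ for every set $B$.

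\smallskip\noindent\emph{Step 2: removing the middle levels.}
Let $m_1$ be a $\mu$-median of $w$, let $m=\max\{t:\mu(u\ge t)\ge1/4\}$, and let $m_0=\min(m,m_1)$. If $m_0<t<m_1$, then $\mu(u>t)<1/4$, and so $\nu(u>t)\le1/2\le\mu(w>t)$. Put $\theta_+(t)=(t-m_1)_+$ and $\theta_-(t)=\min(t-m_0,0)$. By the layer-cake formula,
\[
\Sigma(u,w)=\Sigma(\theta_+\circ u,\theta_+\circ w)+\Sigma(\theta_-\circ u,\theta_-\circ w)+\int_{m_0}^{m_1}\big(\nu(u>t)-\mu(w>t)\big)\,dt ,
\]
and the last term is nonpositive. It remains to treat two kinds of admissible pairs, which we again denote by $(u,w)$.

\smallskip\noindent\emph{Step 3: pairs with $0\le u\le w$ and $\mu(w=0)\ge1/2$.}
Let $E=\int(w-u)\,d\mu$, $u_1=\min(u,1)$ and $w_1=\min(w,1)$. The pair $(u_1,w_1)$ is admissible and $w_1-u_1\le w-u$. So \eqref{V} and \eqref{CS} give
\[
\int u_1^2\,d\mu\le2A(E+D).
\]
Let $B=\{w\le1\}$ and $r=\mu(B^c)\le1/2$. On $B^c$ we have $w_1=1$, hence $1\le u_1^2+2(w_1-u_1)$. Therefore $r\le(2A+2)E+2AD$. Admissibility gives $(u-1)_+\le c(\cdot,B)$. By \eqref{I} and $e^D-1\le2D$,
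\[
\int\big(e^{(u-1)_+}-1\big)\,d\mu\le\frac{e^D-1+r}{1-r}\le(4A+4)(E+D).
\]
Since $\rho(u)\le u_1^2+e\,(e^{(u-1)_+}-1)$ and $A\ge3$, it follows that $\int\rho(u)\,d\mu\le17A(E+D)$. Apply \eqref{ent} with $\ep=1/(17A)$, and use $\rho(\ep u)\le\ep^2\rho(u)$, which holds because $u\ge0$. We obtain
\[
\Sigma(u,w)=\int u\,d(\nu-\mu)-E\le17AH+D .
\]

\smallskip\noindent\emph{Step 4: pairs with $u\le w\le0$ and $\mu(u=0)\ge1/4$.}
Let $L=16A$, $u_L=\max(u,-L)$, $w_L=\max(w,-L)$, and now put $E=\int(w_L-u_L)\,d\mu$. The functions $\theta_j(t)=\min((t+j)_+,1)$, $1\le j\le L$, add up to $\max(t,-L)+L$ for $t\le0$. Applying \eqref{V} to each $\theta_j\circ u$ gives
\[
\Var_\mu(u_L)\le L\sum_{j=1}^L\Var_\mu(\theta_j\circ u)\le AL(E+LD).
\]
By \eqref{CS}, $\int u_L^2\,d\mu\le4AL(E+LD)$. Since $\rho(t)\le t^2/2$ for $t\le0$, inequality \eqref{ent} with $\ep=1/(4AL)$ yields
\begin{equation}\label{low1}
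\int u_L\,d(\nu-\mu)\le64A^2H+\tfrac12(E+LD).
\end{equation}
Let $B=\{u\ge-L\}$ and $r=\mu(B^c)$. Then $r\le3/4$ and $r\le L^{-2}\int u_L^2\,d\mu\le(E+LD)/4$. Admissibility gives $w_L-w\le c(B,\cdot)$. By \eqref{J},
\begin{equation}\label{low2}
\int(w_L-w)\,d\mu\le D+\log\frac1{1-r}\le D+2r\le D+\tfrac12(E+LD).
\end{equation}
Using $u\le u_L$, \eqref{low1} and \eqref{low2}, we find
\[
\Sigma(u,w)\le\int u_L\,d(\nu-\mu)-E+\int(w_L-w)\,d\mu\le64A^2H+(16A+1)D .
\]

Adding the bounds of Steps 3 and 4 gives $(64A^2+17A)H+(16A+2)D\le70A^2(H+D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTCI}]
By \eqref{lin}, the T.C.I \eqref{TCI} says that $\Tc_{sc/a}\le\operatorname{H}+\beta(s)$ for all $s\in S$. Proposition \ref{nec} then gives (2) with $b=6a$. Conversely, (2) and Proposition \ref{suf} with $A=3$ give $\Tc_{sc/b}\le630(\operatorname{H}+\beta(s))$ for all $s\in S$. This is (1) with $a=630\,b$.
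\end{proof}

For convex functions of the distance, \eqref{J} follows from \eqref{I}.

\begin{lem}\label{ItoJ}
Let $q:[0,\infty)\to[0,\infty)$ be convex with $q(0)=0$. If $(q(d),D)$ satisfies \eqref{I}, then $(\frac23q(d/2),D)$ satisfies \eqref{J}.
\end{lem}

\begin{proof}
If $\mu(B)\ge1/2$, Jensen's inequality and \eqref{I} give $\int q(d(y,B))\,d\mu\le D+\log(1/\mu(B))$, which is enough. Suppose $0<\mu(B)<1/2$. Let $m$ be a median of $d(\cdot,B)$, and put $G=\{d(\cdot,B)\le m\}$ and $G'=\{d(\cdot,B)\ge m\}$. Since $d(\cdot,G')\ge m$ on $B$, condition \eqref{I} for $G'$ gives $q(m)\le D+\log(2/\mu(B))$. Also $d(\cdot,B)\le d(\cdot,G)+m$. By convexity and the first case applied to $G$,
\[
2\int q\Big(\frac{d(y,B)}2\Big)d\mu\le\int q(d(y,G))\,d\mu+q(m)\le2D+\log\frac4{\mu(B)}\le3\Big(D+\log\frac1{\mu(B)}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD2}]
(1) We have $\frac23q(d/2)\ge2c/(3K)$, and $K\ge2$ by convexity. By Lemma \ref{ItoJ}, if \eqref{I} and \eqref{V} hold with $b$, then all three conditions hold with $3Kb/2$.

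(2) We shall use $q(t+t')\le\frac K2(q(t)+q(t'))$, and the fact that constants belong to $\Lt$. Fix a ball $B_0$ with center $x_0$, radius $R$ and $\mu(B_0)>1/2$.

Suppose that $(sc/b,\beta(s))$ satisfies \eqref{I} for all $s\in S$, and let $Y=c(\cdot,B_0)/b$. Chernoff's bound gives $\mu(Y\ge t)\le2e^{-\alpha(t)}$, hence $\mu(\alpha(Y)>t)\le2e^{-t}$ for $t\ge0$. Thus $\int e^{\alpha(Y/2)}d\mu\le\int e^{\alpha(Y)/2}d\mu\le3$. Since $c(x_0,\cdot)\le\frac K2(bY+q(R))$, we get $c(x_0,\cdot)\in\Lt$.

Conversely, suppose $c(x_0,\cdot)\in\Lt$, so that $Z=q(d(x_0,\cdot)+R)\in\Lt$. For some constant $C_N$ we have $(e^y-2)_+\le C_N\rho_N(y)$ on $[0,\infty)$. By \eqref{rhoN} and the convexity of $\rho_N$, all large $b$ satisfy
\[
\int(e^{sZ/b}-2)_+\,d\mu\le e^{\beta(s)}-1\qquad\text{for all }s\in S.
\]
A set $B$ with $r=\mu(B^c)\le1/2$ meets $B_0$. So $c(\cdot,B)\le Z$, and of course $c(\cdot,B)=0$ on $B$. Hence
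\[
\int e^{sc(x,B)/b}\,d\mu\le(1-r)+2r+e^{\beta(s)}-1\le\frac{e^{\beta(s)}}{1-r},
\]
which is \eqref{I}.

(3) Suppose $c(x_0,\cdot)\in\Lt$. Then $c\in L^2(\mu\otimes\mu)$. For $0\le u\le1$ and $w=P_{sc/b}u$, we have $u(x)-u(y)\le sc(x,y)/b+(w-u)(y)$ and $0\le w-u\le1$. Therefore
\[
\Var_\mu(u)=\iint(u(x)-u(y))_+^2\,d\mu\,d\mu\le\frac{2s^2}{b^2}\iint c^2\,d\mu\,d\mu+2\int(w-u)\,d\mu .
\]
By $(A_2)$ and convexity, $\beta(s)/s^2$ is bounded below by a positive constant on $\{\beta<1/12\}$. So for $b$ large, \eqref{V} holds for all such $s$. If $\beta(s)\ge1/12$, it holds because $\Var_\mu(u)\le1/4$.
\end{proof}

\section{Applications to $\T_p$ and to stability}

We first relate \eqref{V} to \eqref{Pp}, where now $1<p\le2$. The pointwise bound \eqref{slope} below is a one-step form of the Hamilton--Jacobi inequality for the Hopf--Lax semigroup; compare \cite{BGL,AGS}.

\begin{lem}\label{PtoV}
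Assume \eqref{Pp}. If $p=2$, then $(d^2/(8C),0)$ satisfies \eqref{V}. If $1<p<2$, then $\big(\lambda d^p,\,(2p^2C)^{p/(2-p)}\lambda^{2/(2-p)}\big)$ satisfies \eqref{V} for every $\lambda>0$.
\end{lem}

\begin{proof}
Let $0\le u\le1$, $f=P_{2\lambda d^p}u$ and $g=P_{\lambda d^p}u$, so that $u\le f\le g\le1$. The function $f$ is Lipschitz, being the supremum of the uniformly Lipschitz functions $(u(x)-2\lambda d(x,\cdot)^p)_+$. We claim that
\begin{equation}\label{slope}
|\nabla f|^{p'}\le(2\lambda p)^{p'}\,(g-f)/\lambda .
\end{equation}
Let $y$ be a non-isolated point. Take $y_n\to y$ with $\delta_n=d(y_n,y)>0$ and $|f(y_n)-f(y)|/\delta_n\to|\nabla f|(y)$. Write $\{y_n,y\}=\{z_n,z_n'\}$ with $f(z_n)\ge f(z_n')$. Choose $x_n$ such that
\[
u(x_n)-2\lambda d(x_n,z_n)^p\ge f(z_n)-\delta_n^2 .
\]
The distances $d(x_n,y)$ are bounded, so we may assume that they converge to some $\ell$. Then
\[
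f(z_n)-f(z_n')\le\delta_n^2+2\lambda\big(d(x_n,z_n')^p-d(x_n,z_n)^p\big)
\]
gives $|\nabla f|(y)\le2\lambda p\,\ell^{p-1}$. Moreover, $g(y)\ge\limsup\big(u(x_n)-\lambda d(x_n,y)^p\big)\ge f(y)+\lambda\ell^p$. These two bounds prove \eqref{slope}.

Let $E_1=\int(g-f)\,d\mu$ and $E_2=\int(f-u)\,d\mu$. We have $\Var_\mu(f-u)\le E_2$. By \eqref{Pp} and \eqref{slope},
\[
\Var_\mu(u)\le\tfrac32\Var_\mu(f)+3\Var_\mu(f-u)\le3\big(2p^2C\lambda^{2/p}E_1^{2/p'}+E_2\big).
\]
If $p=2$, take $\lambda=1/(8C)$. If $p<2$, use $\kappa E_1^{2/p'}\le E_1+\kappa^{p/(2-p)}$ with $\kappa=2p^2C\lambda^{2/p}$.
\end{proof}

The other direction is the usual linearization \cite{OV}.

\begin{lem}\label{TtoP}
Let $1<p\le2$, and let $c=q(d/a)$, where $q$ is continuous, nondecreasing and equal to $t^p$ on $[0,1]$. If $\Tc_c(\nu,\mu)\le\Hnm^{p/2}$ for all $\nu$, then \eqref{Pp} holds with $C=a^2/2$.
\end{lem}

\begin{proof}
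Let $f$ be bounded, Lipschitz and centered, with variance $\sigma^2$. For $0<\eta\le a$, let $L_\eta(y)$ be the supremum of $|f(x)-f(y)|/d(x,y)$ over $0<d(x,y)<\eta$. With $\kappa=2\|f\|_\infty/q(\eta/a)$, we have
\[
f(x)-f(y)\le aL_\eta(y)\,c(x,y)^{1/p}+\kappa\,c(x,y)\qquad\text{for all }x,y.
\]
For small $\ep>0$, the measure $\nu=(1+\ep f)\mu$ has entropy $H=\ep^2\sigma^2/2+o(\ep^2)$. Integrating against an optimal coupling of $\nu$ and $\mu$ and using H\"older's inequality gives
\[
\ep\sigma^2\le a\|L_\eta\|_{L^{p'}(\mu)}H^{1/2}+\kappa H^{p/2}.
\]
Divide by $\ep$ and let $\ep\to0$. Since $p>1$, we get $\sigma\le a\|L_\eta\|_{L^{p'}(\mu)}/\sqrt2$. Finally let $\eta\to0$, using dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT2}]
Lemma \ref{TtoP} gives $2C_P\le C_T$, and Proposition \ref{nec} gives $C_I\le6C_T$. If $b>\max(8C_P,6C_I)$, then $(d^2/b,0)$ satisfies \eqref{I}, satisfies \eqref{J} by Lemma \ref{ItoJ}, and satisfies \eqref{V} by Lemma \ref{PtoV}. Proposition \ref{suf} gives $C_T\le630\,b$.

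For general $q$, necessity follows from the same two results, since $q(t/6)\le q(t)/6$. For sufficiency, take $b'>\max(3b,\sqrt{8C_P})$ and $c=q(d/b')$. The pair $(c,0)$ satisfies \eqref{I}. It satisfies \eqref{J} by Lemma \ref{ItoJ}, because $q(t/3)\le\frac23q(t/2)$. For $0\le u\le1$ we have $P_cu=P_{(d/b')^2}u$, since only points at distance at most $b'$ matter in either supremum. So \eqref{V} holds by Lemma \ref{PtoV}. Proposition \ref{suf} and the convexity of $q$ give the inequality with $a=630\,b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTp}]
The inequality $\T_p$ is \eqref{TCI} with $c=d^p$ and $\alpha(t)=t^{2/p}$. Here $\beta(s)$ is a positive multiple of $s^{2/(2-p)}$, so Corollary \ref{corD2}(2) applies. The condition $d(x_0,\cdot)^p\in\Lt$ is the stated Gaussian integrability, which is therefore necessary. So is \eqref{Pp}, by Lemma \ref{TtoP}. Conversely, under \eqref{Pp}, Lemma \ref{PtoV} with $\lambda=s/b$ shows that for large $b$ the pair $(sd^p/b,\beta(s))$ satisfies \eqref{V} for all $s>0$. Corollary \ref{corD2}(2) then gives $\T_p$.
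\end{proof}

\begin{rem}
Let $\mu$ have density proportional to $|x|^k$ on $\X=[-1,1]$, with $k\ge0$. All the integral conditions hold, because $\X$ is bounded. If $k(p-1)<1$, then \eqref{Pp} follows from H\"older's inequality applied to $\int|f'|\,dx$. If $k(p-1)\ge1$, it fails, as one sees from functions rising from $0$ to $1$ with derivative proportional to $x^{-k(p-1)}\one_{[1/n,1/2]}$. So for $1<p\le2$, $\mu$ satisfies $\T_p$ exactly when $k(p-1)<1$. In particular, \eqref{V} cannot be dropped from Theorem \ref{thmTCI}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{corStab}]
(1) By \eqref{lin}, it suffices to show that $\Tc_c(\cdot,\mu)\le\operatorname{H}(\cdot\mid\mu)+D$ implies $\Tc_c(\cdot,\tmu)\le3780k^7(\operatorname{H}(\cdot\mid\tmu)+D)$. Put $\ep=1/(6k^3)$. Starting from Proposition \ref{nec} for $\mu$, we check the hypotheses of Proposition \ref{suf} for $\tmu$, with the pair $(\ep c,D)$ and $A=3k^2$.

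Condition \eqref{V} follows from $\Var_{\tmu}\le k\Var_\mu$ and $\mu\le k\tmu$.

Let $r=\tmu(B^c)\le\log(1/\tmu(B))$. If $r\le1/(2k)$, then $\log(1/\mu(B))\le2kr$. Otherwise $\log k\le2k(k-1)r$, while $\log(1/\mu(B))\le\log k+\log(1/\tmu(B))$. In both cases $\log(1/\mu(B))\le2k^2\log(1/\tmu(B))$. Together with $\tmu\le k\mu$, this gives \eqref{J}.

If $r\le1/2$, apply \eqref{tail} with $\eta=1/(2k)$, for which $2\ep/(\eta-\ep)\le k^{-2}$. This yields
\[
\int\big(e^{\ep c(x,B)}-1\big)\,d\tmu\le k^{-1}(kr+e^D-1)\le r+e^D-1,
\]
which implies \eqref{I}. The resulting constant is $70A^2/\ep=3780k^7$.

(2) By Theorem \ref{thmT2}, it suffices to prove $C_I(\tmu)\le\max(6C_I(\mu),20R^2)$. Let $C$ exceed the right side, and let $X\sim\mu$ and $\widetilde X\sim\tmu$ satisfy $d(X,\widetilde X)\le R$. Given $B$ with $r=\tmu(B^c)\le1/2$, put $B'=\{d(\cdot,B)\le R\}$. Then $\mu(B')\ge1-r$ and $d(\widetilde X,B)^2\le8R^2+2d(X,B')^2$. Since $e^{8R^2/C}\le3/2$,
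\[
e^{d(\widetilde X,B)^2/C}-1\le\tfrac12\one_{\{\widetilde X\notin B\}}+\tfrac32\big(e^{2d(X,B')^2/C}-1\big)\le\tfrac12\one_{\{\widetilde X\notin B\}}+\tfrac12\big(e^{6d(X,B')^2/C}-1\big).
\]
The expectation of the right side is at most $\frac r2+\frac r{2(1-r)}\le\frac r{1-r}$. Hence $\int e^{d(x,B)^2/C}d\tmu\le1/\tmu(B)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below, \emph{Invent. Math.} 195 (2014), 289--391.

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, Sobolev inequalities in disguise, \emph{Indiana Univ. Math. J.} 44 (1995), 1033--1074.

\bibitem{BGL} S. G. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations, \emph{J. Math. Pures Appl.} 80 (2001), 669--696.

\bibitem{BG} S. G. Bobkov and F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 163 (1999), 1--28.

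\bibitem{BV} F. Bolley and C. Villani, Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities, \emph{Ann. Fac. Sci. Toulouse Math.} 14 (2005), 331--352.

\bibitem{CG} P. Cattiaux and A. Guillin, A criterion for Talagrand's quadratic transportation cost inequality, arXiv:math/0312081.

\bibitem{DGW} H. Djellout, A. Guillin and L. Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, \emph{Ann. Probab.} 32 (2004), 2702--2732.

\bibitem{G06} N. Gozlan, Integral criteria for transportation-cost inequalities, \emph{Electron. Commun. Probab.} 11 (2006), 64--77; arXiv:math/0601384.

\bibitem{G07} N. Gozlan, Characterization of Talagrand's like transportation-cost inequalities on the real line, \emph{J. Funct. Anal.} 250 (2007), 400--425.

\bibitem{G09} N. Gozlan, A characterization of dimension free concentration in terms of transportation inequalities, \emph{Ann. Probab.} 37 (2009), 2480--2498.

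\bibitem{G12} N. Gozlan, Transport-entropy inequalities on the line, \emph{Electron. J. Probab.} 17 (2012); arXiv:1203.0326.

\bibitem{GL} N. Gozlan and C. L\'eonard, A large deviation approach to some transportation cost inequalities, \emph{Probab. Theory Related Fields} 139 (2007), 235--283.

\bibitem{GRS11} N. Gozlan, C. Roberto and P.-M. Samson, A new characterization of Talagrand's transport-entropy inequalities and applications, \emph{Ann. Probab.} 39 (2011), 857--880.

\bibitem{GRS13} N. Gozlan, C. Roberto and P.-M. Samson, Characterization of Talagrand's transport-entropy inequalities in metric spaces, \emph{Ann. Probab.} 41 (2013), 3112--3139.

\bibitem{KO} Yu. V. Kozachenko and E. I. Ostrovskii, Banach spaces of random variables of sub-Gaussian type, \emph{Theory Probab. Math. Statist.} 32 (1985).

\bibitem{LW} R. Lata{\l}a and J. O. Wojtaszczyk, On the infimum convolution inequality, \emph{Studia Math.} 189 (2008), 147--187.

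\bibitem{LZ} L. Leskel\"a and M. Zhukov, Sharp constants relating the sub-Gaussian norm and the sub-Gaussian parameter, arXiv:2507.05928.

\bibitem{Mar} K. Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, \emph{Ann. Probab.} 24 (1996), 857--866.

\bibitem{Mau} B. Maurey, Some deviation inequalities, \emph{Geom. Funct. Anal.} 1 (1991), 188--197.

\bibitem{Mil} E. Milman, Properties of isoperimetric, functional and transport-entropy inequalities via concentration, \emph{Probab. Theory Related Fields} 152 (2012), 475--507.

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{Tal} M. Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996), 587--600.

\bibitem{Vil} C. Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in Mathematics 58, Amer. Math. Soc., 2003.

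\end{thebibliography}

\end{document}
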